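\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\noindent{\LARGE\bf On generators of small degree for the\\[0.5ex]
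class group of a double solid}\\[2ex]
Claude. Autonomous unpublished manuscript\\[4ex]
{\bf Abstract}\\[1ex]
{\small Let $V\to\PP_3$ be the double solid branched along a surface of
degree $b$ with $\mu$ nodes. For $\mu<b^3/8$ we show that the split contact
surfaces of degree less than $b/2$ provide an integral basis of the divisor
class group, and we give the best possible bound for their degrees. The
constant $1/8$ is optimal. For $\mu\leq(1/\pi-\eta)b^3$, contact surfaces of
degree $O_\eta(b)$ still generate a subgroup of bounded corank. We also show
that Endra\ss' theorem on generation by contact surfaces with superisolated
singularities fails in every even degree $b\geq4$. For $b\geq10$ the first
failure occurs at exactly $(3b^2-8b+6)/2$ nodes, and below this number smooth
contact surfaces suffice.}

\setcounter{section}{-1}
\section{Introduction}
Let $B=\{f=0\}\subset\PP_3(\CC)$ be a surface of even degree $b=2n\geq4$
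whose singular locus $\sS$ consists of $\mu$ ordinary double points (nodes).
The {\em double solid} attached to $B$ is the double cover
$\varphi\colon V=\{w^2=f\}\to\PP_3$. Let $\sigma\colon\tV\to V$ be the blowup
of its nodes, with exceptional quadrics $Q_P$, $P\in\sS$. We write $H$ for the
pullback of a plane and $\tau$ for the covering involution. By Clemens
\cite{clemens}, the group $\Pic(\tV)=H^2(\tV,\ZZ)$ is free of rank $1+\mu+d$,
where the {\em defect} $d$ is given by
\begin{equation}\label{eq:defect}
  d=h^1\bigl(\PP_3,\sI_{\sS}(3n-4)\bigr).
\end{equation}
We look for generators of the group of rank $d$
\[
  L=H^2(\tV,\ZZ)/\langle H,\ Q_P\ (P\in\sS)\rangle=\Cl(V)/\ZZ H .
\]

An irreducible surface $S\subset\PP_3$ is called {\em split} if
$\varphi^{-1}(S)$ has two components $D$ and $\tau D$. We call them, and also
their proper transforms on $\tV$, the {\em halves} of $S$. A split surface is
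a contact surface, that is, $S.B$ is twice a curve. Every prime divisor which
is not a half is zero in $L$, so the halves generate $L$. The problem is to
control the degrees and the singularities of the surfaces that are needed.

Endra\ss\ \cite[theorem 2.5]{endrass} states that $L$ is generated by halves
of $d$ split surfaces with superisolated singularities, meaning that they
become smooth when $\sS$ is blown up. He gives no bound for their degrees.
Later work concerns the smallest possible number of nodes when $d>0$. Cheltsov
\cite{cheltsov} proved that this number is $n(2n-1)$; for sextics see
\cite{cp}. In the extremal case there is a split plane, see \cite{hp} and
\cite[section 4]{kloosterman}. For hypersurfaces in $\PP_4$ the next step,
from planes to quadrics, is treated in \cite{kloosterman,kvitko}. Otwinowska
\cite{otwinowska} has asymptotic results of a similar kind for Hodge loci of
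small codimension.

Our main result (theorem \ref{thm:main}) describes $L$ in the whole range
$\mu<n^3=b^3/8$. In this range {\em there are exactly $d$ split surfaces of
degree less than $n$, and one half of each gives a $\ZZ$-basis of $L$. Their
degrees $s_1,\dots,s_d$ satisfy}
\[
  s_1+\dots+s_d<n,\qquad \mu\geq n\sum_{0\leq i<j\leq d}s_is_j,
  \qquad\text{where } s_0=b-s_1-\dots-s_d .
\]
The second inequality is attained for every admissible choice of the degrees,
and the theorem becomes false at $\mu=n^3$ (example \ref{ex:sharp}).
Cheltsov's bound is the case $d=s_1=1$.

It turns out that \cite[theorem 2.5]{endrass} needs a hypothesis. For every
$n\geq2$ there is a surface $B$ with $6n^2-8n+3$ nodes and $d=1$ such that the
halves of all split surfaces with isolated singularities vanish in $L$
(proposition \ref{prop:counter}). For $n\geq5$ this is the smallest
counterexample, and with fewer nodes the conclusion holds even with smooth
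surfaces (theorem \ref{thm:smooth}).

For $\mu\geq n^3$ we do not obtain a degree bound for a full set of
generators. We prove two partial results which are valid for all $\mu$.
Theorem \ref{thm:class} treats single classes which are Cartier at all but few
nodes. Theorem \ref{thm:corank} shows that surfaces of degree $O_\eta(b)$
generate $L$ up to bounded corank if $\mu\leq(1/\pi-\eta)b^3$. For comparison,
$\mu<\frac49b^3$ always holds \cite{miyaoka}.

Section 1 contains the numerical properties of split surfaces. In section 2 we
construct the basis. We use a Lefschetz theorem for big divisors, which is a
variant with finite coefficients of a theorem of Ravindra and Srinivas
\cite{rs}, and the idea of differentiating sections to estimate base
multiplicities, as in Ein, K\"uchle and Lazarsfeld \cite{ekl}. Section 3
contains the applications.

\section{Split surfaces}
Let $R\subset\tV$ be the fixed surface of $\tau$. It meets each $Q_P$ in a
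smooth conic, and $\tau$ interchanges the two rulings of $Q_P$. The normal
bundle of $Q_P$ has bidegree $(-1,-1)$, and
\[
  R\sim nH-\sum Q_P,\qquad K_{\tV}\sim(n-4)H+\sum Q_P,\qquad H^3=Q_P^3=2 .
\]
Throughout, $X\in|H|$ is the preimage of a general plane.

Fix an order of the rulings on each $Q_P$. If $\alpha\in\Pic(\tV)$ has
bidegree $(p,q)$ on $Q_P$, put $a_P(\alpha)=p-q$. This integer vanishes if and
only if the corresponding Weil divisor on $V$ is Cartier at $P$. Define
\begin{gather*}
  \alpha^-=\alpha-\tau\alpha,\qquad Z(\alpha)=\{P\mid a_P(\alpha)\neq0\},\\
  \langle\alpha,\beta\rangle=\sum_Pa_P(\alpha)a_P(\beta),\qquad
  N_i(\alpha)=\sum_P|a_P(\alpha)|^i\quad(i=1,2,3).
\end{gather*}
All these depend only on the images of $\alpha$ and $\beta$ in $L$. Note that
$\alpha^-$ is trivial on $R$ and has bidegree $(a_P,-a_P)$ on $Q_P$. The degree
of $\alpha$ is $\deg\alpha=\alpha.H^2$, so a half of $S$ has the same degree as
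$S$. Adding multiples of the $Q_P$ to $\alpha$, we get a unique class $\ha$ of
bidegree $(|a_P|,0)$ or $(0,|a_P|)$ on each $Q_P$.

\begin{lemma}\label{lem:formulas}
  Let $\alpha,\beta\in\Pic(\tV)$, $e=\deg\alpha$ and $N_i=N_i(\alpha)$.
  \begin{itemize}
    \item[i)] $\alpha^-=0$ if and only if $\alpha=0$ in $L$.
    \item[ii)] $2\,\alpha.\beta.H=\deg\alpha\deg\beta-\frac1n\langle\alpha,\beta\rangle$.
    \item[iii)] $2\ha=eH+\alpha^--\sum|a_P|Q_P$ and
      $4\ha^3=e^3-\frac{3e}{n}N_2+2N_3$.
    \item[iv)] The reflexive sheaf $\sO_V(\alpha)$ has the same cohomology as
      $\sO_{\tV}(\ha)$. With $p(t)=\binom{t+3}{3}$,
      \[
        \chi(\sO_V(\alpha))=p\Bigl(\frac e2\Bigr)+p\Bigl(\frac e2-n\Bigr)
        -\frac{e-n+4}{8n}N_2+\frac{N_3-N_1}{12}.
      \]
  \end{itemize}
\end{lemma}
\begin{proof}
i) A $\tau$-invariant line bundle can be linearised, so it is represented by
an invariant divisor. Such a divisor is a combination of $R$ and of pullbacks
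from $\tV/\tau$, which is the blowup of $\PP_3$ in $\sS$. The converse is clear.

ii) From $\alpha^-.\beta^-.R=0$ we get
$n\,\alpha^-.\beta^-.H=\sum\alpha^-.\beta^-.Q_P=-2\langle\alpha,\beta\rangle$.
By i), $2\alpha\equiv eH+\alpha^-$ modulo the $Q_P$, and similarly for $\beta$.
The formula follows.

iii) By i), $\ha+\tau\ha=eH-\sum|a_P|Q_P$, which gives the first formula. Take
its cube, using that the terms of odd order in $\alpha^-$ vanish.

iv) The restriction of $\ha-jQ_P$ to $Q_P$ has no higher cohomology for
$j\geq0$ and no sections for $j<0$. Hence $\sO(\ha)$ has no higher direct
images under $\sigma$, and its direct image is $\sO_V(\alpha)$. By
Riemann--Roch,
\[
  \chi(\ha)=\tfrac16\ha^3-\tfrac14K.\ha^2+\tfrac1{12}(K^2+c_2).\ha+\chi(\sO).
\]
Here $K.\ha^2=(n-4)\ha^2.H$, $(K^2+c_2).\alpha^-=0$ and $(K^2+c_2).Q_P=2$. This
gives the terms which involve the $N_i$. The rest is a polynomial in $e$, and
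it is determined by the case $\alpha\in\ZZ H$.
\end{proof}

Let $D$ be a sum of halves of distinct split surfaces. Let $S=\{h=0\}$ be the
union of these surfaces and $s=\deg S$. Define $\delta=\delta(D)$ by
\begin{equation}\label{eq:delta}
  N_2(D)=ns(2n-s)+4n\delta .
\end{equation}

\begin{lemma}\label{lem:delta}
  \begin{itemize}
    \item[i)] $\delta$ is a nonnegative integer. If $S$ is normal, then
      $\delta=0$.
    \item[ii)] If $\delta=0$, then $|a_P(D)|\leq1$ for all $P$, and there are
      forms $g,h'$ such that $f=g^2+hh'$ and $w=g$ on $D$.
    \item[iii)] If $S$ is irreducible, then $\delta\leq\binom{s-1}{2}$,
      hence $N_2(D)\leq ns(s+2n)$. Moreover
      \[
        |Z(D)|\geq ns(2n-s)+(n-s+6)\,\delta .
      \]
  \end{itemize}
\end{lemma}
\begin{proof}
Regard $D$ as a reduced subscheme of $V$. Project
$\varphi_*\sO_V(-D)\subset\sO\oplus\sO(-n)w$ to the second summand. This defines
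a subscheme $Y\subset\PP_3$ with
\begin{equation}\label{eq:Y}
  0\to\sO(-s)\to\varphi_*\sO_V(-D)\to\sI_Y(-n)\to0,\qquad
  \varphi_*\sO_D/\sO_S\cong\sO_Y(-n).
\end{equation}
Lemma \ref{lem:formulas} iv), applied to the classes $tH-D$, yields
\begin{equation}\label{eq:hilb}
  \chi(\sO_Y(t))=\delta\Bigl(t+2+\frac{n-s}{2}\Bigr)-\frac{N_3-N_1}{12}.
\end{equation}
So $\delta$ is a nonnegative integer. If $S$ is normal, the finite birational
map $D\to S$ is an isomorphism and $Y=\emptyset$. This proves i).

If $\delta=0$, then \eqref{eq:hilb} is a constant $\leq0$. Therefore
$Y=\emptyset$ and $N_3=N_1$. By \eqref{eq:Y} the ideal of $D$ contains an
element $w-g$, and ii) follows.

For iii) we use Castelnuovo's method. Let $\Gamma$ be the section of $Y$ by the
plane $\Pi=\varphi(X)$. It has length $\delta$. The map $D\cap X\to S\cap\Pi$
is a birational map of integral curves, so by \eqref{eq:Y} the scheme $\Gamma$
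is contained in the conductor scheme of $S\cap\Pi$. The latter is empty for
$s\leq2$, and for $s\geq3$ it imposes independent conditions on curves of
degree $s-3$. This gives $\delta\leq\binom{s-1}{2}$.

If $\delta=0$, the last assertion follows from ii). Let $\delta>0$ and let
$r_0,r_1,\dots$ be the first differences of the Hilbert function of $\Gamma$.
Their sum is $\delta$, and $r_i=0$ for $i>s-3$. They form the Hilbert function
of a quotient of a polynomial ring in two variables. So $r_i=i+1$ up to some
index, and from there on $r_i$ does not increase. Thus $r_i/(i+1)$ is
nonincreasing, and
\[
  \frac1\delta\sum_i i\,r_i\leq
  \frac{\sum_{i=0}^{s-3}i(i+1)}{\sum_{i=0}^{s-3}(i+1)}=\frac23(s-3).
\]
The first difference of the Hilbert function of $Y$ is at least the Hilbert
function of $\Gamma$. Hence for large $t$
\[
  \chi(\sO_Y(t))\geq\sum_ir_i(t+1-i)\geq\delta\Bigl(t+1-\frac23(s-3)\Bigr).
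\]
Comparison with \eqref{eq:hilb} gives $N_3-N_1\leq2\delta(3n+s-6)$. Every
integer $a\geq1$ satisfies $a^3-a\geq2(a^2-1)$. So
$N_2-|Z(D)|\leq\delta(3n+s-6)$, and \eqref{eq:delta} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:overlap}
  Two distinct split surfaces $S,S'$ of degrees $s,s'$ have at most $nss'$
  points of $\sS$ in common. If equality holds, then the curve $S\cap S'$ meets
  $B$ only in nodes and is smooth at these points.
\end{lemma}
\begin{proof}
Write $S.S'=\sum m_CC$. A component $C\not\subset B$ contains at most
$\frac12C.B=n\deg C$ nodes. If $C\subset B$, some partial derivative of $f$
does not vanish on $C$, so $C$ contains at most $(2n-1)\deg C$ nodes. In this
case the equations of $S$ and $S'$, restricted to $B$, vanish doubly along $C$.
Their differentials at a general point of $C$ are therefore multiples of $df$,
and $m_C\geq2$. Summing over $C$ gives the bound. Equality excludes components
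in $B$, and then the $nss'$ nodes use up the intersection number
$S.S'.B=2nss'$.
\end{proof}

\section{A basis of $H^2(\tV,\ZZ)$}
For $Z\subseteq\sS$ consider the effective divisor
\[
  R_Z=R+\sum_{P\notin Z}Q_P\sim nH-\sum_{P\in Z}Q_P .
\]
Fix a very ample $\tau$-invariant class $A$ on $\tV$. Suppose that $R_Z$ is
big, so that $|kR_Z-A|\neq\emptyset$ for some $k$. We call a prime divisor on
$\tV$ {\em $Z$-fixed} if it lies in the base locus of $|kR_Z-A|$ for every
$k\geq1$. These base loci can only decrease when $k$ is replaced by a multiple.
So for sufficiently divisible $k$ the $Z$-fixed divisors are exactly the fixed
components of $|kR_Z-A|$. They form a finite set which is stable under $\tau$.
A split surface is called $Z$-fixed if its halves are.

\begin{lemma}\label{lem:fixed}
  \begin{itemize}
    \item[i)] If $R_Z$ is big, the $Z$-fixed divisors are linearly independent
      in $\Pic(\tV)$.
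    \item[ii)] Suppose that a form $\Phi\neq0$ of degree $t<nk$ has multiplicity
      at least $k$ at each point of $Z$. Then $R_Z$ is big and $\Phi$ vanishes
      on every $Z$-fixed split surface.
    \item[iii)] If $|Z|<n^3$, then $R_Z$ is big, and the total degree $s$ of
      the $Z$-fixed split surfaces satisfies $|Z|\geq n^3s/(n+s)$.
  \end{itemize}
\end{lemma}
\begin{proof}
i) Suppose that $\sum c_iG_i\sim0$, where the $G_i$ are $Z$-fixed and some
$c_i$ is positive. Let $T\in|kR_Z-A|$ contain $G_i$ with multiplicity $t_i$.
Among the indices with $c_j>0$, choose one for which $t_j/c_j$ is minimal. Then
$c_jT-t_j\sum c_iG_i$ is effective and does not contain $G_j$. Adding $c_j-1$
general members of $|A|$, we obtain a member of $|c_jkR_Z-A|$ which does not
contain $G_j$. This is a contradiction.

ii) The product of $\Phi$ with a general form of degree $nk-t-1$ defines a
divisor $T\in|kR_Z-H|$. For large $l$ the system $|lH-A|$ has no base points
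outside the $Q_P$. Now use $lT+|lH-A|\subseteq|lkR_Z-A|$.

iii) Let $I_{k,t}$ be the space of forms of degree $t$ with multiplicity at
least $k$ on $Z$. Counting conditions gives
\begin{equation}\label{eq:count}
  \dim I_{k,nk}\geq\tfrac16(n^3-|Z|)k^3-O(k^2),
\end{equation}
so $R_Z$ is big. Let $h$ be the product of the equations of the $Z$-fixed split
surfaces, and let $\Phi\in I_{k,t}$ with $t\leq nk$. A partial derivative of
$\Phi$ of order $j<k-t/n$ has multiplicity at least $k-j$ on $Z$ and degree
less than $n(k-j)$. By ii) it is divisible by $h$. Hence
$h^{\lceil k-t/n\rceil}$ divides $\Phi$. Restricting to a general plane we find
\[
  \dim I_{k,t}-\dim I_{k,t-1}\leq
  \tfrac12\max\{0,\,t-s(k-t/n)\}^2+O(k).
\]
Summation over $t\leq nk$ gives
$\dim I_{k,nk}\leq\frac16\frac{n^4}{n+s}k^3+O(k^2)$. Compare this with
\eqref{eq:count}.
\end{proof}

\begin{proposition}\label{prop:lefschetz}
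  Let $R_Z$ be big, and let $D_1,\dots,D_r$ consist of one half of each
  $Z$-fixed split surface. Let $\alpha\in L$ satisfy $Z(\alpha)\subseteq Z$.
  \begin{itemize}
    \item[i)] There are unique integers $c_i$ such that $\alpha=\sum c_iD_i$ in
      $L$.
    \item[ii)] Let $p$ be a prime and $Z'=\{P\mid p\nmid a_P(\alpha)\}$. If
      $p\nmid c_i$, then $D_i$ is $Z'$-fixed.
  \end{itemize}
\end{proposition}
\begin{proof}
Since $R_{Z'}\geq R_Z$, the divisor $R_{Z'}$ is big. Take $k$ sufficiently
divisible and regard $H^0(kR_Z)\subseteq H^0(kR_{Z'})$ as spaces of rational
functions containing $1$. Choose a birational morphism $\rho\colon V'\to\tV$,
with $V'$ smooth and projective, on which both spaces define morphisms to
projective space. Let $W$ (resp.~$W'$) be the open subset of $V'$ where all
functions of the first (resp.~second) space are regular. Then
\[
  W'\subseteq W,\qquad \rho^{-1}(\tV\setminus R_Z)\subseteq W,\qquad
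  \rho^{-1}(\tV\setminus R_{Z'})\subseteq W'.
\]
The set $W$ is the preimage of an affine chart. So it has a proper birational
map $\psi$ onto an affine threefold, and $\psi$ contracts each compact prime
divisor $G\subset W$ to a point. As $|kR_Z|$ embeds the complement of the base
locus of $|kR_Z-A|$, the divisor $\rho_*G$ is zero or $Z$-fixed. The same holds
for $W'$ and $Z'$.

Let $\Lambda=\ZZ$ or $\FF_p$. The sheaf $R^j\psi_*\Lambda$ has support of
dimension at most one for $j=1,2$, has finite support for $j=3,4$, and vanishes
for $j>4$. A constructible sheaf on an affine variety has no cohomology above
the dimension of its support \cite[theorem 3.1.13]{lazarsfeld}. So the Leray
spectral sequence gives $H^4(W,\Lambda)=H^0(R^4\psi_*\Lambda)$ and
$H^5(W,\Lambda)=0$. By universal coefficients and duality,
\begin{equation}\label{eq:free}
  H^2(V',V'\setminus W;\Lambda)=H_4(W,\Lambda)=\bigoplus_G\Lambda\,[G],
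\end{equation}
where $G$ runs over the compact prime divisors of $W$. The same holds for $W'$,
compatibly with the inclusion $W'\subseteq W$.

i) The class $\alpha^-$ vanishes on $R$, so it lifts to $H^2(\tV,R;\ZZ)$. The
obstruction to lifting it further to $H^2(\tV,R_Z;\ZZ)$ lies in
$\bigoplus_{P\notin Z}H^2(Q_P,Q_P\cap R;\ZZ)$. Since $Q_P\cap R\cong\PP_1$,
each summand injects into $H^2(Q_P,\ZZ)$, where the obstruction becomes
$(a_P,-a_P)=0$. So there is a lift $\beta\in H^2(\tV,R_Z;\ZZ)$. Write
$\rho^*\beta=\sum e_G[G]$ according to \eqref{eq:free}. Then
$\alpha^-=\sum e_G\,\rho_*G$ is an integral combination of $Z$-fixed divisors.
By lemma \ref{lem:fixed} i) there is only one such expression. Since
$\tau\alpha^-=-\alpha^-$, it has the form
\[
  \alpha^-=\sum c_i(D_i-\tau D_i).
\]
By lemma \ref{lem:formulas} i) this equation is equivalent to
$\alpha=\sum c_iD_i$ in $L$.

ii) The same argument lifts $\beta\bmod p$ to $H^2(\tV,R_{Z'};\FF_p)$. Hence
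$\sum e_G[G]\bmod p$ comes from $H_4(W',\FF_p)$. By \eqref{eq:free}, every $G$
with $p\nmid e_G$ lies in $W'$. If $p\nmid c_i$, this applies to the proper
transform of $D_i$.
\end{proof}

No half is $\emptyset$-fixed, by lemma \ref{lem:fixed} iii). So the case
$Z=\emptyset$ shows that the form $\langle\ ,\ \rangle$ is positive definite on
$L$. For $\mu<n^3$ the case $Z=\sS$ gives a basis of $L$, and it remains to
bound the degrees of its members.

Call a half $D$ of degree $s$ {\em negative} if $D^2.H<0$, or equivalently if
$N_2(D)>ns^2$. Every other prime divisor $G$ on $\tV$ satisfies $G^2.H\geq0$.

\begin{lemma}\label{lem:volume}
  Let $\alpha\in L$, and let $v>0$ be a real number such that
  $nv^2\geq N_2(\alpha)$ and $nv\deg D\geq\langle\alpha,D\rangle$ for all
  negative halves $D$. Then $N_3(\alpha)\leq v^3$.
\end{lemma}
\begin{proof}
Assume that $N_3>v^3$. After increasing $v$ slightly we may suppose that it is
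rational. Put $x=\sqrt{N_2/n}\leq v$ and
$\Delta_e=\frac12(eH+\alpha^--\sum|a_P|Q_P)$ for $e\geq v$. By lemma
\ref{lem:formulas},
\[
  2\Delta_e^2.H=e^2-x^2,\qquad 4\Delta_e^3=e^3-3ex^2+2N_3\geq2N_3-2x^3>0 .
\]

Suppose that $e\geq v$ is rational and that $\Delta_e$ is big. Write it as an
effective $\QQ$-divisor. Each component $G$ other than the $Q_P$ meets $X$ in
an irreducible curve, and $\Delta_e.G.H\geq0$. This is clear if $G^2.H\geq0$,
and otherwise it is the hypothesis. So $\Delta_e|_X$ is nef.

Let $k$ be sufficiently divisible. We have $K_X=(n-3)H$, so
$h^1(X,k\Delta_e+jH)$ vanishes for $j>n-3$ by Kodaira's theorem. For each fixed
$j$ it is $O(k^2)$. Moreover $h^2(\tV,k\Delta_e+jH)=0$ for $j\gg0$ by lemma
\ref{lem:formulas} iv) and Serre vanishing on $V$. The restriction sequences
give
\[
  h^2(\tV,k\Delta_e)\leq\sum_{j\geq1}h^1(X,k\Delta_e+jH)=O(k^2).
\]
By Riemann--Roch, $\vol(\Delta_e)\geq\Delta_e^3$.

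Now $\Delta_e$ is big for large $e$, bigness is an open condition, and the
volume is continuous \cite[section 2.2]{lazarsfeld}. It follows that
$\Delta_e$ is big for all $e\geq v$. In particular $\Delta_v|_X$ is nef and
$\vol(\Delta_v)\geq\Delta_v^3$. On the other hand $k\Delta_v-jH$ has negative
degree for $j>kv/2$, so
$h^0(\tV,k\Delta_v)\leq(kv/2+1)\,h^0(X,k\Delta_v)$. This means
$\vol(\Delta_v)\leq\frac32v\,\Delta_v^2.H$. Together we get
$v^3-3vx^2+2N_3\leq3v(v^2-x^2)$, that is $N_3\leq v^3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:negative}
  Let $\mu<n^3$. A half is $\sS$-fixed if and only if it is negative.
\end{lemma}
\begin{proof}
By H\"older's inequality every nonzero $\alpha\in L$ satisfies
\begin{equation}\label{eq:holder}
  N_3(\alpha)\geq N_2(\alpha)^{3/2}\mu^{-1/2}>\bigl(N_2(\alpha)/n\bigr)^{3/2}.
\end{equation}
Let $D$ be a negative half of degree $s$. We have $D+\tau D\sim sH-\sum m_PQ_P$
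with $m_P\geq|a_P(D)|$, because $D|_{Q_P}$ is effective. By \eqref{eq:holder}
and $N_2(D)>ns^2$,
\[
  (D^-)^2.D=\tfrac12(D^-)^2.(D+\tau D)=\sum_Pa_P^2\Bigl(m_P-\frac sn\Bigr)
  \geq N_3(D)-\frac snN_2(D)>0 .
\]
Suppose that $D$ is not $\sS$-fixed. Then the pullback of $R$ to a resolution
of $D$ is big. The moving part of a large multiple has positive square and is
represented by a divisor lying over $R$. It is therefore orthogonal to $D^-$.
This contradicts the Hodge index theorem. So negative halves are $\sS$-fixed.

If $\alpha\neq0$ were orthogonal to all negative halves, then lemma
\ref{lem:volume} with $v=\sqrt{N_2(\alpha)/n}$ would contradict
\eqref{eq:holder}. Hence the negative halves span $L\otimes\QQ$. Up to sign
they belong to the basis of proposition \ref{prop:lefschetz} for $Z=\sS$, so
they exhaust it.
\end{proof}

In the next proof the Hodge index theorem forces the numbers $|a_P(D)|$ to
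concentrate near one value, while proposition \ref{prop:lefschetz} ii) prevents
too many of them from having a common factor.

\begin{proposition}\label{prop:degree}
  Let $\mu<n^3$. Then every negative half has degree less than $n$.
\end{proposition}
\begin{proof}
Assume that $D$ is a negative half of degree $s\geq n$. Put
\[
  u=\frac sn\geq1,\qquad \eps=-\frac{D^2.H}{ns}>0,\qquad y=u+\eps,\qquad
  \nu=\frac{N_2(D)}{n^3}.
\]
Lemma \ref{lem:formulas} ii) gives $\nu=u^2+2u\eps=y^2-\eps^2$, and lemma
\ref{lem:delta} iii) gives $\eps\leq1$. Since also $\eps\leq y-1$, we have
\begin{equation}\label{eq:nu}
  \nu\geq2y-1,\qquad \nu\geq y^2-1,\qquad 1+u\geq\max\{2,y\}.
\end{equation}

The class $\Theta=\hat D+\eps nH$ satisfies $\Theta.H.D=0$. The Hodge index
theorem on a resolution of $D$ gives $\Theta^2.D\leq0$. As $\Theta^2.Q_P=0$ for
all $P$, we obtain $0\geq\Theta^2.\hat D=\hat D^3-\eps^2n^2s$. By lemma
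\ref{lem:formulas} iii) this reads
\begin{equation}\label{eq:third}
  N_3(D)/n^3\leq\tfrac12\bigl(3u\nu-u^3+4u\eps^2\bigr)=y\nu .
\end{equation}

For $j\geq1$ let $n^3z_j$ be the number of nodes with $|a_P(D)|=j$, and put
$z_0=1-\sum_{j\geq1}z_j>0$. Let $m\geq2$ and let $p$ be a prime factor of $m$.
By lemma \ref{lem:negative}, $D$ is $\sS$-fixed. So proposition
\ref{prop:lefschetz} ii) with $\alpha=D$ shows that $D$ is $Z'$-fixed, where
$Z'=\{P\mid p\nmid a_P(D)\}$. Lemma \ref{lem:fixed} iii) now gives
$u/(1+u)\leq|Z'|/n^3<1-z_m$. Thus
\begin{equation}\label{eq:upper}
  z_m<\frac1{1+u}\qquad\text{for all }m\geq2 .
\end{equation}
For a bound in the other direction we use the polynomial
\[
  (j-m+1)(j-m-1)(2mj+m^2-1)=2mj^3-(3m^2+1)j^2+(m^2-1)^2 .
\]
It is nonnegative at all integers $j\geq0$ except $j=m$, where its value is
$-(3m^2-1)$. Multiply by $z_j$, sum over $j$ and use \eqref{eq:third}. The
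result is
\begin{equation}\label{eq:lower}
  (3m^2-1)z_m\geq(3m^2+1-2my)\,\nu-(m^2-1)^2 .
\end{equation}
We distinguish three cases.

{\bf Case I:} $1<y\leq11/6$. The polynomial $(j-1)(j-2)(3j+2)=3j^3-7j^2+4$ is
nonnegative at all integers $j\geq0$ and positive at $0$. Since $z_0>0$, we get
from \eqref{eq:third} and \eqref{eq:nu} the contradiction
\[
  0<4-(7-3y)\nu\leq4-(7-3y)(2y-1)=-(y-1)(11-6y)\leq0 .
\]

{\bf Case II:} $11/6\leq y\leq2$. By \eqref{eq:lower} and \eqref{eq:nu},
$11z_2\geq(13-4y)(2y-1)-9$. The right hand side is concave in $y$ and has the
values $55/9$ and $6$ at the endpoints. So $z_2>1/2$, contrary to
\eqref{eq:upper}.

{\bf Case III:} $y\geq2$. Choose $m\geq2$ with $m-\frac14\leq y\leq m+\frac34$.
Then $3m^2+1-2my>0$. By \eqref{eq:nu}, \eqref{eq:upper} and \eqref{eq:lower},
\[
  F_m(y):=(3m^2+1-2my)(y^2-1)-(m^2-1)^2-\frac{3m^2-1}{y}<0 .
\]
The function $F_m$ is concave for $y\geq m-\frac14$. We have $F_2(2)=\frac12$
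and
\[
  128\,yF_m(y)=
  \begin{cases}
    40m^3-78m^2+23m-10 & \text{for } y=m+\frac34,\\
    232m^3-566m^2-217m+190 & \text{for } y=m-\frac14 .
  \end{cases}
\]
The first value is positive for $m\geq2$ and the second for $m\geq3$. Hence
$F_2>0$ on $[2,\frac{11}4]$, and $F_m>0$ on $[m-\frac14,m+\frac34]$ for
$m\geq3$. This is again a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
  Let $B$ be a nodal surface of degree $b=2n$ with $\mu<n^3$ nodes, and let $d$
  be the defect of $V$.
  \begin{itemize}
    \item[i)] There are exactly $d$ split surfaces $S_i=\{h_i=0\}$ of degree
      $s_i<n$. If $D_i$ is a half of $S_i$, then the classes $H$, $Q_P$
      $(P\in\sS)$ and $D_1,\dots,D_d$ form a basis of $H^2(\tV,\ZZ)$.
    \item[ii)] The total degree $s=s_1+\dots+s_d$ is less than $n$. With
      $s_0=b-s$,
      \begin{equation}\label{eq:main}
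        \mu\geq n\sum_{0\leq i<j\leq d}s_is_j .
      \end{equation}
    \item[iii)] If equality holds in \eqref{eq:main}, then
      $f=g^2+h_0h_1\cdots h_d$ for some forms $g$ and $h_0$.
  \end{itemize}
\end{theorem}
\begin{proof}
i) By \eqref{eq:delta}, a half of degree less than $n$ is negative. So by lemma
\ref{lem:negative} and proposition \ref{prop:degree}, the split surfaces of
degree less than $n$ are exactly the $\sS$-fixed ones. Apply proposition
\ref{prop:lefschetz} i).

ii) Put $Z_i=Z(D_i)\subseteq\sS\cap S_i$. For $l\leq d$ let
$t=2n-s_1-\dots-s_l$. Lemmas \ref{lem:delta} and \ref{lem:overlap} give, with
all indices between $1$ and $l$,
\begin{equation}\label{eq:union}
\begin{split}
  \mu&\geq\sum_i|Z_i|-\sum_{i<j}|Z_i\cap Z_j|\\
     &\geq n\sum_is_i(2n-s_i)-n\sum_{i<j}s_is_j
      =\frac n2\Bigl(4n^2-t^2-\sum_is_i^2\Bigr).
\end{split}
\end{equation}
For $l=d$ this is \eqref{eq:main}. If $s\geq n$, take the least $l$ with
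$t\leq n$. Then $t,s_1,\dots,s_l$ lie between $0$ and $n$ and have sum $2n$. So
the sum of their squares is at most $2n^2$, and \eqref{eq:union} gives
$\mu\geq n^3$, which is excluded.

iii) Equality in \eqref{eq:union} for $l=d$ implies that all $\delta(D_i)$
vanish, that $|Z_i\cap Z_j|=ns_is_j$, and that no node lies in three of the
$Z_i$. By lemma \ref{lem:delta} ii), $w$ agrees with a form $g_i$ on $D_i$. By
lemma \ref{lem:overlap}, the connected curve $S_i\cap S_j$ meets $B$ exactly in
$Z_i\cap Z_j$ and is smooth there. So $(S_i\cap S_j)\setminus B$ is connected,
and $g_i/g_j$ is a constant $\eps_{ij}=\pm1$ on it. Any three of the $S_i$ have
a common point, and it does not lie on $B$. Hence
$\eps_{ij}\eps_{jk}=\eps_{ik}$.

After replacing some $D_i$ by $\tau D_i$ we may therefore assume that all
$\eps_{ij}=1$. Then $D_i$ and $\tau D_j$ have finite intersection in $V$ for
$i\neq j$. Lemma \ref{lem:formulas} ii) gives
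$\langle D_i,D_j\rangle=-ns_is_j$. It follows that $\delta(D_1+\dots+D_d)=0$,
and lemma \ref{lem:delta} ii) applies.
\end{proof}

In particular, if $\mu<nt(2n-t)$ for some $t\leq n$, then $L$ is generated by
the components over a single surface of degree less than $t$. For given $d$ the
right hand side of \eqref{eq:main} is smallest when $s_1=\dots=s_d=1$. So
$\mu<n^3$ also implies $d<n$ and $\mu\geq nd(4n-d-1)/2$.

\begin{example}\label{ex:sharp}
Let $f=g^2+h_0h_1\cdots h_d$, where $g$ and the $h_i$ are general forms of
positive degrees $n$ and $s_i$, with $s_0+\dots+s_d=2n$. By Bertini's theorem
the singularities of $B$ are the points $g=h_i=h_j=0$, $i<j$. They are nodes,
and their number is $n\sum_{i<j}s_is_j$. Suppose that this number is less than
$n^3$ and that $s_1+\dots+s_d<n$. The surfaces $\{h_i=0\}$, $i\geq1$, are
split. There is no further split surface of degree less than $n$, since it would
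increase the right hand side of \eqref{eq:main}. So the defect is $d$ and
\eqref{eq:main} is attained.

Now take $d=1$ and $s_0=s_1=n$. Then $\sS$ is a complete intersection of three
surfaces of degree $n$, and $\mu=n^3$. By \eqref{eq:defect} and the Koszul
complex, the defect is one. A half $D$ of the smooth surface $\{h_1=0\}$ has
$Z(D)=\sS$ by lemma \ref{lem:delta}. A half of degree less than $n$ would be
nonzero in $L$ by \eqref{eq:delta}, so its image in $\PP_3$ would contain $\sS$.
This is impossible. Thus theorem \ref{thm:main} fails for $\mu=n^3$.
\end{example}

\section{Applications}
We first determine how far contact surfaces with isolated singularities suffice.
Put
\[
  \mu_0=6n^2-8n+3=(3b^2-8b+6)/2 .
\]

\begin{proposition}\label{prop:counter}
  For every $n\geq2$ there is a nodal surface $B$ of degree $2n$ with $\mu_0$
  nodes and $d=1$ such that the halves of all normal split surfaces are zero in
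  $L$.
\end{proposition}
\begin{proof}
Let $(e_0,e_1,e_2,e_3)=(\frac12,\frac12,\frac12,n-\frac32)$. Let
$M=(m_{ij})_{0\leq i,j\leq3}$ be a symmetric matrix with $m_{00}=0$ whose other
entries are general forms of degree $e_i+e_j$. Put $f=\det M$ and denote the
cofactors by $M^{ij}$. For $n=2$ this is the classical symmetroid with an
eleventh node.

In the space $\CC^9$ of symmetric matrices with $m_{00}=0$, the hypersurface
$\det=0$ is singular where the first row vanishes and where the rank is at most
two. The intersection of these two loci has codimension four and contains all
matrices of rank at most one. Away from it both loci are smooth of codimension
three, and the hypersurface has transversal type $A_1$ along them. For the first
locus this holds because $\det$ is a nondegenerate quadratic form in
$m_{01},m_{02},m_{03}$. For the second it holds because the hyperplane
$m_{00}=0$ is transversal there to the locus of all symmetric matrices of rank
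two. By Bertini's theorem $B$ is nodal, and $\sS$ is the disjoint union of
\[
  \sS_1=\{m_{01}=m_{02}=m_{03}=0\}\quad\text{and}\quad
  \sS_2=\{\operatorname{rank}M=2\}.
\]
Clearly $|\sS_1|=n-1$. By the formula of Harris and Tu \cite{ht},
$|\sS_2|=4(c_1c_2-c_3)=6n^2-9n+4$, where the $c_i$ are the elementary symmetric
functions of $e_0,\dots,e_3$. So $\mu=\mu_0$.

By J\'ozefiak \cite{jozefiak}, the ideal $\sI_{\sS_2}$ of the cofactors has a
resolution by three sums of line bundles, the last of which is
$\bigoplus_{i<j}\sO(-2n-e_i-e_j)$. Since $e_i+e_j\leq n-1$ for $i<j$, we get
$H^1(\sI_{\sS_2}(3n-4))=0$. The cofactor $M^{00}$ has degree $2n-1$, vanishes on
$\sS_2$ and has no zero on $\sS_1$. Its multiples of degree $3n-4$ restrict to a
space of dimension $n-2$ on $\sS_1$. Hence $d\leq1$ by \eqref{eq:defect}.

The cubic
$h=M^{33}=-(m_{22}m_{01}^2-2m_{12}m_{01}m_{02}+m_{11}m_{02}^2)$ is irreducible.
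Jacobi's identity $M^{22}M^{33}-(M^{23})^2=-m_{01}^2f$ shows that $\{h=0\}$ is
split. Let $D$ be one of its halves. On the line $m_{01}=m_{02}=0$ we have $h=0$
and $f=m_{03}^2(m_{12}^2-m_{11}m_{22})$, which is not a square. By lemma
\ref{lem:delta} this forces $\delta(D)=1$. So $N_2(D)=6n^2-5n$ and $d=1$.

Suppose that $D'$ is a half of a normal split surface of degree $t$ and that
$D'\neq0$ in $L$. By lemma \ref{lem:delta} all $a_P(D')$ lie in $\{0,\pm1\}$,
and $N_2(D')=nt(2n-t)>0$. Therefore $D=jD'$ in $L$ for an integer $j$, and
$n(2n-1)\leq N_2(D')\leq\mu_0$. But $\mu_0<N_2(D)<4n(2n-1)$, so $1<j^2<4$. This
is absurd.
\end{proof}

\begin{remark}
A surface in $\PP_3$ with isolated singularities is normal. So proposition
\ref{prop:counter} contradicts \cite[theorem 2.5]{endrass}. The gap lies in the
proof of \cite[proposition 2.2]{endrass}. There a general member $T$ of a
sufficiently ample linear system is claimed to map injectively to $\tV/\tau$,
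whereas $T\cap\tau T$ in general has components outside $R$.
\end{remark}

\begin{theorem}\label{thm:smooth}
  Let $b\geq10$ and $\mu<\mu_0$. Then $L$ has a basis consisting of halves of
  smooth split surfaces of degree less than $b$. For $\mu=\mu_0$ the halves of
  normal split surfaces need not generate $L$.
\end{theorem}
\begin{proof}
The last statement is proposition \ref{prop:counter}. For $n\geq5$ we have
$n^3-\mu_0=(n-1)(n^2-5n+3)>0$, so theorem \ref{thm:main} applies. Let $D$ be a
member of its basis, lying over the surface $\{h=0\}$ of degree $s<n$. If
$\delta(D)>0$, then lemma \ref{lem:delta} iii) gives $s\geq3$ and
$\mu\geq ns(2n-s)+n-s+6$. This expression increases with $s$ for $s<n$, and it
equals $\mu_0$ for $s=3$. Hence $\delta(D)=0$, and $f=g^2+hh'$ with $w=g$ on $D$.

For a form $q$ of degree $n-s$ put $g_q=g+hq$ and $h_q=h'-2gq-hq^2$. Then
$f=g_q^2+hh_q$. We claim that $S_q=\{h_q=0\}$ is smooth for general $q$. The
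derivative of $h_q$ with respect to $q$ is $-2g_q$, and a point with
$g_q=h_q=dh_q=0$ is singular on $B$. So the total space of the family $(S_q)$ is
smooth over $\PP_3\setminus\sS$, and the general $S_q$ is smooth outside $\sS$.
It avoids the nodes at which $h\neq0$. At a node with $h=0$ we have $g_q=0$. If
$S_q$ were singular there, the Hessian of $f$ would have rank at most one. This
proves the claim.

The divisor of $w-g_q$ on $V$ is $D+D_q$, where $D_q$ is a half of $S_q$. Thus
$D=\tau D_q$ in $L$.
\end{proof}

From now on there is no assumption on $\mu$.

\begin{theorem}\label{thm:class}
  Let $\alpha\in L$ and $Z=Z(\alpha)$.
  \begin{itemize}
    \item[i)] If $|Z|<n^3$, then $\alpha$ is an integral combination of halves
      of split surfaces of total degree at most $n|Z|/(n^3-|Z|)$.
    \item[ii)] If $|Z|<n^3/2$, or if $Z$ lies on a surface of degree less than
      $n$, then $\alpha$ is an integral combination of halves of split surfaces
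      whose total degree $s$ satisfies $s<n$ and $ns(2n-s)\leq|Z|$.
  \end{itemize}
\end{theorem}
\begin{proof}
In all cases $R_Z$ is big by lemma \ref{lem:fixed}. Write $\alpha=\sum c_iD_i$
as in proposition \ref{prop:lefschetz} and omit the terms with $c_i=0$. Lemma
\ref{lem:fixed} gives i), and also $s<n$ in ii). A node which lies in exactly
one of the sets $Z_i=Z(D_i)$ belongs to $Z$. So lemmas \ref{lem:delta} and
\ref{lem:overlap} yield
\[
  |Z|\geq\sum_i|Z_i|-2\sum_{i<j}|Z_i\cap Z_j|\geq ns(2n-s).\qedhere
\]
\end{proof}

Finally, lemma \ref{lem:volume} gives information on the whole of $L$ well
beyond $\mu=n^3$. The mean value of $|x_1|^3$ on the unit sphere of $\RR^r$ is
$\kappa_r=\Gamma(\frac r2)/\bigl(\sqrt\pi\,\Gamma(\frac{r+3}2)\bigr)$. Put
$\gamma_r=r^3\kappa_r^2/8$. Then
\[
  \gamma_1=\frac18,\qquad\gamma_2=\frac{16}{9\pi^2},\qquad
  \gamma_3=\frac{27}{128},\qquad\lim_{r\to\infty}\gamma_r=\frac1\pi .
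\]

\begin{theorem}\label{thm:corank}
  Let $r$ and $k$ be positive integers, and suppose that
  \[
    \mu<\gamma_r\Bigl(\frac{k}{k+1}\Bigr)^3b^3 .
  \]
  Then the halves of degree at most $kb$ generate a subgroup of $L$ of corank
  less than $r$. In particular, for every $\eta>0$ there are $r$ and $k$,
  independent of $b$, for which this conclusion holds whenever
  $\mu\leq(1/\pi-\eta)b^3$.
\end{theorem}
\begin{proof}
Put $\lambda=(1+1/k)/n$, and let $\alpha\in L$ be nonzero and orthogonal to all
halves of degree at most $kb$. A half $D$ of degree $s>kb$ satisfies
$N_2(D)\leq\lambda n^2s^2$ by lemma \ref{lem:delta} iii). By the
Cauchy--Schwarz inequality, lemma \ref{lem:volume} applies with
$v=\sqrt{\lambda N_2(\alpha)}$. So
\[
  N_3(\alpha)\leq\lambda^{3/2}N_2(\alpha)^{3/2}.
\]
By homogeneity and continuity this holds on the orthogonal complement of our
subgroup in $L\otimes\RR\subseteq\RR^{\sS}$.

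Suppose that this complement contains a subspace $E$ of dimension $r$. Let
$v_P\in E$ be the orthogonal projections of the standard basis vectors of
$\RR^{\sS}$. Then $\sum|v_P|^2=r$, and $a_P(\alpha)=\langle\alpha,v_P\rangle$
for $\alpha\in E$. Averaging over the unit sphere of $E$ and using H\"older's
inequality we obtain
\[
  \lambda^{3/2}\geq\kappa_r\sum_P|v_P|^3\geq\kappa_r\,r^{3/2}\mu^{-1/2}.
\]
This says $\mu\geq\gamma_r\bigl(k/(k+1)\bigr)^3b^3$, contrary to the hypothesis.
\end{proof}

We do not know whether halves of degree $O(b)$ generate $L$ for every nodal
surface $B$.

\end{document}
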